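\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oz}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\AQ}{\mathcal{AQ}}
\newcommand{\TrEv}{\Tr(\AQ)_{\overline{0}}}
\newcommand{\AHC}{\mathrm{AHC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\title{Trace of the Quantum Affine Isomeric Category}
\author{Claude}
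\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the even trace of Savage's quantum affine isomeric supercategory at a generic parameter. This algebra is a type $Q$ counterpart of the HOMFLYPT skein algebra of the torus. It is the enveloping algebra of the fixed points of an involution of the sine algebra, so it has an explicit presentation and embeds in the elliptic Hall algebra at $q=t$. We deduce a basis and a density theorem for the even cocenter of the affine Hecke--Clifford algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The trace of a linear category is spanned by its endomorphisms, subject to the relation $fg=gf$. For a monoidal category it is an algebra under the tensor product. When the category is defined by diagrams, its trace is a skein algebra, and the basic problem is to find a basis and a presentation for it.

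This problem has been solved for the main categories of Heisenberg type attached to $\mathfrak{gl}_N$. The trace of Khovanov's Heisenberg category is a quotient of $W_{1+\infty}$ \cite{CLLS}, and its $q$-deformation is related to the elliptic Hall algebra in \cite{CLLSS}. The quantum Heisenberg categories of all central charges are treated in \cite{MoSa}. At central charge zero one obtains the HOMFLYPT skein algebra of the torus. Morton and Samuelson \cite{MS} showed that this skein algebra is the enveloping algebra of the sine algebra $\s$, and identified it with the elliptic Hall algebra at $q=t$.

Less is known for the isomeric, or queer, Lie superalgebra $\mathfrak{q}_N$. In the degenerate case, Reeks \cite{Ree} found a basis of the even cocenter of the affine Hecke--Clifford algebra. O\u{g}uz and Reeks \cite{OR} identified the even trace of the twisted Heisenberg category with a quotient of a twisted subalgebra of $W_{1+\infty}$. In the quantum case, Wan and Wang \cite{WW} described the even cocenter of the finite Hecke--Clifford algebra. Savage \cite{Sav} constructed the quantum affine isomeric supercategory $\AQ$, which governs translation functors for $U_q(\mathfrak{q}_N)$. Its non-affine version is not braided, and $\AQ$ is not obtained from it by drawing tangles on a cylinder, so the known results on skein modules of surfaces do not apply. To our knowledge, neither the trace of $\AQ$ nor the cocenter of the non-degenerate affine Hecke--Clifford algebra has been computed.

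We compute the even parts of both at a generic parameter. Let $\K$ be an algebraic closure of $\C(q)$, and put $\{k\}=q^k-q^{-k}$ and $z=\{1\}$.

\begin{theorem}\label{thm:intro}
Over $\K$, the even trace $\TrEv$ is isomorphic to the algebra with generators $u_{r,n}$, $(r,n)\in\Z^2$, and relations
\begin{align}
u_{-r,n}&=-(-1)^n u_{r,n},\label{eq:sym}\\
[u_{r,n},u_{s,m}]&=\{rm-sn\}\,u_{r+s,n+m}-(-1)^m\{rm+sn\}\,u_{r-s,n+m}.\label{eq:bracket}
\end{align}
Equivalently, $\TrEv\cong U(\s^-)$, where $\s^-\subset\s$ is the fixed subalgebra of an involution.
\end{theorem}

In particular, $\TrEv$ is isomorphic to a subalgebra of the skein algebra of the torus. Theorem \ref{thm:main} gives the isomorphism explicitly, together with a basis of diagrams. Corollary \ref{cor:cocenter} identifies the positive half of $U(\s^-)$ with the sum of the even cocenters of the affine Hecke--Clifford algebras. We do not treat special values of $q$. Nor do we treat the supertrace, in which commutators are replaced by supercommutators.

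As in \cite{CLLS,OR}, we compare two algebras by letting them act on the same space. Those papers use a Fock space. We use the simple $U_q(\mathfrak{q}_N)$-modules whose highest weights are far from the walls, for all $N$ at once. On these, single strands act by difference operators that generate $\s^-$. This gives a lower bound for the dimension of each piece of a filtration of $\TrEv$. We obtain the matching upper bound by the standard device of specializing to $z=0$ and applying Nakayama's lemma. Together, the two bounds show that the action is faithful, so no relation has to be checked on diagrams.

The paper is organized as follows. Section 2 introduces $\s^-$ and its representations by difference operators. Section 3 recalls $\AQ$ and defines its even trace and the filtration. Section 4 treats bubbles, and Section 5 proves the upper bound. In Section 6 we construct the action and prove the main theorem.

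\section{The sine algebra}

This section describes the Lie algebra in Theorem \ref{thm:intro}, a set of generators, and a faithful family of representations of its enveloping algebra.

\subsection{The Lie algebras $\s$ and $\s^-$}

Let $\mathcal{T}$ be the quantum torus. It is the associative $\K$-algebra with basis $W_{r,n}$, $(r,n)\in\Z^2$, and product
$$W_{r,n}W_{s,m}=q^{rm-sn}W_{r+s,n+m}.$$
The \emph{sine algebra} $\s$ is the Lie subalgebra spanned by the $W_{r,n}$ with $(r,n)\neq(0,0)$. The map
$$\theta(W_{r,n})=-(-1)^nW_{-r,n}$$
is an involutive automorphism of the Lie algebra $\mathcal{T}$, and its fixed subalgebra $\s^-$ lies in $\s$. Fixed subalgebras of this kind appear in \cite{GL}. Put
$$u_{r,n}=W_{r,n}-(-1)^nW_{-r,n}.$$
These elements satisfy \eqref{eq:sym}. They also satisfy \eqref{eq:bracket}, because $[u_{r,n},u_{s,m}]=(1+\theta)[W_{r,n},u_{s,m}]$. A basis of $\s^-$ is given by the $u_{r,n}$ with $(r,n)$ in
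$$I=\{(r,n): r\geq 1,\ n\in\Z\}\cup\{(0,n): n\text{ odd}\}.$$

\subsection{Ordered monomials}

Fix a total order on $I$. Given elements $v_{r,n}$ of an algebra, indexed by $I$, an \emph{ordered monomial of size at most $(a,b)$} is a product $v_{r_1,n_1}\cdots v_{r_k,n_k}$ with weakly increasing indices and
$$\sum_i|n_i|\leq a,\qquad \sum_i r_i\leq b.$$
The empty product is allowed. Let $d(a,b)$ be the number of such sequences of indices. It is finite because $(0,0)\notin I$.

\subsection{Generators of $\s^-$}

\begin{lemma}\label{lem:gens}
For $r\geq1$ and $n\in\Z$ we have
\begin{equation}\label{eq:step}
[u_{r,n},u_{0,\pm1}]=\pm2\{r\}\,u_{r,n\pm1}.
\end{equation}
The Lie algebra $\s^-$ is generated by the $u_{r,\pm1}$ with $r\geq0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:step} is a special case of \eqref{eq:bracket}, and it produces every $u_{r,n}$ with $r\geq1$. The remaining basis elements are obtained from
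$$[u_{1,n-1},u_{1,1}]=\{2-n\}u_{2,n}+\{n\}u_{0,n}.\qedhere$$
\end{proof}

\subsection{Representations by difference operators}\label{sec:diff}

The algebra $\mathcal{T}$ acts on the vector space with basis $|j\rangle$, $j\in\Z$, by
$$W_{r,n}|j\rangle=q^{r(2j+n)}|j+n\rangle.$$
Hence $\mathcal{T}^{\otimes N}$ acts on the space with basis $|\lambda\rangle$, $\lambda\in\Z^N$. The \emph{depth} of $\lambda$ is $\min_{1\le i\le N}(\lambda_i-\lambda_{i+1})$, where $\lambda_{N+1}=0$.

Consider the algebra of matrices $(A_{\mu\lambda})_{\mu,\lambda\in\Z^N}$ such that $\mu-\lambda$ takes finitely many values on the nonzero entries. The matrices whose column $\lambda$ vanishes for all $\lambda$ of sufficiently large depth form a two-sided ideal. Let $\mathcal{D}_N$ be the quotient. Define an algebra homomorphism
$$\pi_N:U(\s^-)\longrightarrow\mathcal{T}^{\otimes N}\longrightarrow\mathcal{D}_N,$$
where the first map sends $u\in\s^-$ to $\sum_i1^{\otimes(i-1)}\otimes u\otimes1^{\otimes(N-i)}$. If $\varepsilon_1,\dots,\varepsilon_N$ is the standard basis of $\Z^N$, then
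\begin{align}
\pi_N(u_{r,\pm1})|\lambda\rangle&=\sum_{i}\big(q^{r(2\lambda_i\pm1)}+q^{-r(2\lambda_i\pm1)}\big)|\lambda\pm\varepsilon_i\rangle,\label{eq:pi1}\\
\pi_N(u_{0,n})|\lambda\rangle&=2\sum_i|\lambda+n\varepsilon_i\rangle\qquad(n\text{ odd}).\label{eq:pi2}
\end{align}

\begin{proposition}\label{prop:faithful}
The homomorphism $\pi=(\pi_N):U(\s^-)\to\prod_{N\geq1}\mathcal{D}_N$ is injective.
\end{proposition}

\begin{proof}
An element of $\mathcal{T}^{\otimes N}$ acts as a finite sum of shifts, each multiplied by a Laurent polynomial in $q^{2\lambda_1},\dots,q^{2\lambda_N}$. These polynomials determine the element. The differences $\lambda_i-\lambda_{i+1}$ are integral coordinates on $\Z^N$, and $q$ is not a root of unity. So a Laurent polynomial that vanishes at all weights of large depth is zero. Thus $\mathcal{T}^{\otimes N}\to\mathcal{D}_N$ is injective.

Now let $u\in U(\s^-)$ have PBW degree exactly $N\geq1$. Project its image in $\mathcal{T}^{\otimes N}$ to $(\mathcal{T}/\K1)^{\otimes N}\cong\s^{\otimes N}$. Products of fewer than $N$ elements of $\s^-$ go to zero, so $u$ goes to the symmetrization of its symbol. This is nonzero.
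\end{proof}

\section{The quantum affine isomeric category}

We recall the category $\AQ$ and the affine Hecke--Clifford algebra. We then define the even trace, a set of distinguished elements, and a filtration.

\subsection{Definition of $\AQ$}\label{sec:def}

Let $\Oz\subset\K$ be the localization of $\C[z]$ at the ideal $(z)$. The ground ring will be $\Oz$ or $\K$.

Start with the linear monoidal category of oriented unframed tangles. Its objects are the words $X$ in $\up$ and $\dn$, and we write $|X|$ for the length of $X$. Let $T\in\End(\up\up)$ be the positive crossing, in which the strand from the bottom left passes over. Impose the skein relation
\begin{equation}\label{eq:skein}
T-T^{-1}=z,
\end{equation}
and set the unknotted circle equal to zero.

The \emph{quantum isomeric supercategory} $\Qc$ is the strict monoidal supercategory obtained by adjoining an odd morphism $c\in\End(\up)$, the \emph{closed token}. The relations are
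$$c^2=-1,\qquad T(c\otimes1)=(1\otimes c)T,$$
together with the vanishing of the clockwise circle carrying one closed token. The \emph{quantum affine isomeric supercategory} $\AQ$ is obtained from $\Qc$ by adjoining a second odd morphism $o\in\End(\up)$, the \emph{open token}. The relations are
\begin{equation}\label{eq:open}
o^2=-1,\qquad T(1\otimes o)=(o\otimes1)T,
\end{equation}
together with the vanishing of the clockwise circle carrying one open token.

Morphisms of $\AQ$ are spanned by tangle diagrams decorated with tokens, which we simply call \emph{diagrams}. We use the following consequences of the relations, established in \cite{Sav}.
\begin{enumerate}
\item[(D1)] Tokens slide along cups and caps and change their relative heights, up to sign. Two adjacent tokens of the same kind on a strand cancel, up to sign.
\item[(D2)] At any crossing, closed tokens slide along the over-strand and open tokens slide along the under-strand.
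\item[(D3)] An empty circle of either orientation carrying at most one token is zero. The algebra $\End_{\Qc}(\one)$ is the ground ring.
\end{enumerate}
To move a token along the other strand of a crossing, change the crossing by \eqref{eq:skein}, use (D2), and change the crossing back. This gives one more rule.
\begin{enumerate}
\item[(D4)] Changing a crossing, or sliding any token through it, alters a diagram by $z$ times an integer combination of diagrams with the same tokens in which that crossing is smoothed.
\end{enumerate}
Put $x=-co\in\End(\up)$. It is even, with inverse $-oc$.

\subsection{Trace decategorification}

We use the even trace, as in \cite{WW,OR}:
$$\TrEv=\Big(\bigoplus_X\End_{\AQ}(X)_{\overline0}\Big)\Big/\operatorname{span}\{fg-gf\}.$$
Here $f:X\to Y$ and $g:Y\to X$ run over homogeneous morphisms of equal parity. The class of $f$ is written $[f]$. The product $[f][g]=[f\otimes g]$ makes $\TrEv$ an algebra, and the construction commutes with extension of scalars from $\Oz$ to $\K$.

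\begin{lemma}\label{lem:oddodd}
If $f$ and $g$ are odd endomorphisms, then $[f\otimes g]=0$.
\end{lemma}

\begin{proof}
The odd morphisms $f\otimes1$ and $1\otimes g$ anticommute, while their two products have the same class.
\end{proof}

\subsection{The affine Hecke--Clifford algebra}\label{sec:AHC}

Let $\AHC_m$ be the superalgebra with even generators $T_1,\dots,T_{m-1}$ and odd generators $c_j,o_j$ for $1\leq j\leq m$, subject to the following relations. The $T_i$ satisfy the braid relations and $T_i-T_i^{-1}=z$. Odd generators with different indices anticommute, and $T_i$ commutes with $c_j$ and $o_j$ for $j\neq i,i+1$. Finally,
$$c_j^2=o_j^2=-1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_io_{i+1}=o_iT_i.$$
Numbering strands from the left gives a homomorphism $\AHC_m\to\End_{\AQ}(\up^m)$.

Put $x_j=-c_jo_j$ and $S_i=-T_i^{-1}$. Then $S_i-S_i^{-1}=z$ and $S_ic_{i+1}=c_iS_i$, and
$$x_i=-c_iS_i^{-1}c_{i+1}x_{i+1}S_i=(S_i-zc_{i+1}c_i)\,x_{i+1}S_i.$$
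With the strands read from right to left, the $S_i$, $c_j$ and $x_j$ are the generators of the affine Hecke--Clifford algebra of Jones and Nazarov \cite{JN}. The presentation by two kinds of tokens is due to Savage \cite{Sav}.

Setting $o_m=c_m$, that is $x_m=1$, gives a surjection onto the finite Hecke--Clifford algebra $\HC_m=\End_{\Qc}(\up^m)$. The image $J_m$ of $x_1$ is the $m$-th Jucys--Murphy element.

\subsection{Distinguished elements $\sigma_{r,n}$}

For $n\geq1$ and $r\geq0$, put
$$\sigma_{r,n}=[x_1^rT_1T_2\cdots T_{n-1}].$$
This is the class of an upward $n$-cycle carrying $x^r$. Let $\sigma_{r,-n}$ be the class of the same diagram rotated by $180^\circ$. Let $\sigma_{r,0}$ be the class of the clockwise circle carrying $x^r$.

\subsection{A filtration of $\TrEv$}

Let $F^{\Oz}_{a,b}$ be the $\Oz$-span, in the even trace over $\Oz$, of the classes of even diagrams in $\End(X)$ with $|X|\leq a$ and at most $b$ open tokens. Let $F_{a,b}$ be the corresponding span over $\K$. These subspaces exhaust $\TrEv$, and
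$$F_{a,b}F_{a',b'}\subset F_{a+a',b+b'},\qquad\sigma_{r,n}\in F_{|n|,r}.$$

\section{Bubbles}

A \emph{bubble} is a circle without crossings, possibly carrying tokens. We show that bubbles can be moved across strands without creating crossings, and we locate the commutator of two oppositely oriented strands in the filtration. In this section the ground ring is $\Oz$.

\subsection{Bubble slide moves}

\begin{lemma}\label{lem:slide}
Fix $t,b\geq0$. Let $M$ be the span of the crossingless diagrams in $\End(\up)$ that consist of one strand and at most one bubble, and that carry at most $t$ tokens, at most $b$ of them open. Then $M$ is spanned by those of these diagrams that have no bubble on the left. The same holds with right in place of left, and with $\dn$ in place of $\up$.
\end{lemma}

\begin{proof}
First consider a strand with a single curl, carrying tokens within the given bounds. Slide the tokens off the loop and remove the curl. By (D4), the error terms are crossingless diagrams with one bubble. So such a curl lies in $M$.

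Let $M'\subset M$ be the span of the diagrams with no bubble on the left. Take a diagram with a bubble on the left, and move the tokens of the strand away from it. Push an arc of the bubble without tokens over the strand, creating two crossings. Slide all tokens of the bubble onto this arc, and then pull the rest of the bubble over the strand. The result lies in $M'$.

By (D4), each error term is a multiple of $z$ times a diagram in which one of the two crossings is smoothed. Such a diagram is a strand with a single curl, so it lies in $M$. Hence $M=M'+zM$. The module $M$ is finitely generated by (D1), so $M=M'$ by Nakayama's lemma. The other cases are proved in the same way.
\end{proof}

\subsection{Commutators of opposite strands}

\begin{lemma}\label{lem:updown}
If $f\in\End(\up)$ is a linear combination of the $x^j$ with $|j|\leq r$, then
$$[f][1_\dn]-[1_\dn][f]\in F^{\Oz}_{0,r}.$$
\end{lemma}

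\begin{proof}
Let $\beta:\up\dn\to\dn\up$ be a crossing. It is invertible, and its smoothing factors through $\one$. By (D4), the difference $\beta(f\otimes1)\beta^{-1}-1\otimes f$ is a combination of even diagrams $gh$ with $h:\dn\up\to\one$ and $g:\one\to\dn\up$. Each has at most $r$ open tokens, so $[gh]=[hg]\in F^{\Oz}_{0,r}$.
\end{proof}

\section{Diagrammatic lemmas}

In this section we prove that $\dim F_{a,b}\leq d(a,b)$. We first show that $F^{\Oz}_{a,b}$ is finitely generated, and then compute modulo $z$.

\subsection{Finite generation}

Call a generic system of curves in a disc \emph{reduced} if it has no closed curves, no arc crosses itself, and any two arcs cross at most once. We use the following classical fact, which goes back to Steinitz; see \cite{HS,dGS}. Suppose that a system is not reduced and that each of its closed curves passes through a crossing. Then finitely many triangle moves turn it into a system with an empty monogon or bigon.

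\begin{lemma}\label{lem:fg}
The $\Oz$-module $F^{\Oz}_{a,b}$ is finitely generated.
\end{lemma}

\begin{proof}
Fix $X$. For a diagram $D\in\End(X)$, let $\Gamma(D)$ be its underlying system of curves with all bubbles deleted. We claim that the span of the diagrams with at most $b$ open tokens is spanned by those for which $\Gamma(D)$ is reduced. We argue by induction on the number of crossings. None of the moves below increases the number of open tokens.

Consider an empty monogon, bigon or triangle of $\Gamma(D)$. In $D$, this face contains only bubbles. By Lemma \ref{lem:slide} we can move them out of the face, innermost first. This replaces $D$ by a combination of diagrams with the same system $\Gamma(D)$. By (D4), and modulo diagrams with fewer crossings, we can then slide the tokens off the sides of the face and choose the crossings at its corners as we wish. The corresponding Reidemeister move now applies.

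If $\Gamma(D)$ is not reduced, we carry out in this way the triangle moves provided by the fact above, and then remove a monogon or bigon. This expresses $D$ through diagrams with fewer crossings, and proves the claim.

Suppose now that $\Gamma(D)$ is reduced. By Lemma \ref{lem:slide}, we may assume that all bubbles are empty and lie to the right of the arcs. A bubble without open tokens is zero by (D1) and (D3), so we may assume that there are at most $b$ bubbles. By (D1), we may also assume that the tokens alternate along each edge and each bubble. Up to isotopy there are finitely many reduced systems with given endpoints. So only finitely many diagrams remain, up to sign. Finally, there are finitely many $X$ with $|X|\leq a$.
\end{proof}

\subsection{Reduction modulo $z$}

\begin{lemma}\label{lem:modz}
The quotient $F^{\Oz}_{a,b}/zF^{\Oz}_{a,b}$ is spanned by the ordered monomials in the $\sigma_{r,n}$, $(r,n)\in I$, of size at most $(a,b)$.
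\end{lemma}

\begin{proof}
Let $D\in\End(X)$ be an even diagram with $|X|\leq a$ and at most $b$ open tokens. We use induction on $|X|$, and work up to sign and modulo $zF^{\Oz}_{a,b}$.

By (D4), we may change crossings and slide tokens freely, so all Reidemeister moves are available. Thus $[D]$ depends only on the matching of the endpoints, the word of tokens along each arc, and the cyclic word of tokens along each closed component.

If some arc joins two upper endpoints, we may write $D=gh$, where $h:X\to Y$ and $g:Y\to X$ are diagrams and $|Y|<|X|$. Then $[D]=[hg]$, and induction applies.

Otherwise the arcs define a permutation of the letters of $X$ that preserves orientations. Conjugating by a braid, we may assume that each cycle occupies consecutive strands. The trace relation lets us move a token from the top of the diagram to the bottom. So we can collect the tokens of each cycle at one point, and rotate the resulting word cyclically. By rotating and cancelling equal neighbors, any word in $c$ and $o$ can be brought to one of
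$$x^r\ \ (r\geq0),\qquad c,\qquad o.$$
No open tokens are added in this process. The same applies to the closed components, which we may take to be clockwise circles.

Thus $D$ is a tensor product of cycles and circles, each carrying one of these words. If some factor carries $c$ or $o$, then $D$ is a tensor product of two odd endomorphisms, and $[D]=0$ by Lemma \ref{lem:oddodd}. Otherwise $[D]$ is a product of elements $\sigma_{r,n}$ with $\sum|n|\leq a$ and $\sum r\leq b$. Moving the circles and conjugating by a braid puts the factors in any order we choose.

It remains to discard the factors $\sigma_{0,n}$ with $n$ even. We have $\sigma_{0,0}=0$ by (D3). For $n\neq0$, let $Z$ be the invertible diagram with one closed token on each of the $|n|$ strands of the cycle. Sliding $Z$ through the cycle permutes $|n|$ anticommuting tokens cyclically, which produces the sign $(-1)^{|n|-1}=-1$. Hence
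$$[D]=[ZDZ^{-1}]\equiv-[D]\pmod{zF^{\Oz}_{a,b}},$$
and $[D]\in zF^{\Oz}_{a,b}$.
\end{proof}

\begin{proposition}\label{prop:upper}
The space $F_{a,b}$ is spanned by the ordered monomials in the $\sigma_{r,n}$, $(r,n)\in I$, of size at most $(a,b)$. In particular, $\dim_\K F_{a,b}\leq d(a,b)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:fg} and \ref{lem:modz} and Nakayama's lemma, these monomials span $F^{\Oz}_{a,b}$. Now extend scalars to $\K$.
\end{proof}

\section{Algebra isomorphism}

From now on the ground ring is $\K$. We construct homomorphisms $\TrEv\to\mathcal{D}_N$, find elements that act as the basis of $\s^-$ does, and compare dimensions.

\subsection{Modules over $U_q(\mathfrak{q}_N)$}

Let $V$ be the natural $U_q(\mathfrak{q}_N)$-supermodule. We do not distinguish between a simple module and its parity shift when counting multiplicities. Characters are Laurent polynomials in $\xi_1,\dots,\xi_N$, and $P_\lambda$ is the Schur $P$-function. We need the following known results.

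\begin{proposition}\label{prop:known}\hfill
\begin{enumerate}
\item \cite{Sav} There is a full monoidal superfunctor from $\Qc$ to $U_q(\mathfrak{q}_N)$-supermodules that sends $\up$ to $V$ and $\dn$ to $V^*$.
\item \cite{Ols,GJKK,WW} The superalgebra $\HC_m$ and the module $V^{\otimes m}$ are semisimple. The simple $\HC_m$-supermodules are indexed by the strict partitions $\lambda$ of $m$. A primitive even idempotent $e_\lambda$ of type $\lambda$ kills $V^{\otimes m}$ if $\ell(\lambda)>N$. Otherwise its image is a simple module $L(\lambda)$ with character $2^{\lceil\ell(\lambda)/2\rceil}P_\lambda$. The dimension of $\End L(\lambda)$ depends only on $\ell(\lambda)$.
\item \cite{JN} Let $|\lambda|=m-1$. On each copy of $L(\lambda+\varepsilon_i)$ in $V\otimes L(\lambda)\subset V^{\otimes m}$, the element $J_m+J_m^{-1}$ acts by the scalar
$$2\,\frac{q^{2\lambda_i+1}+q^{-2\lambda_i-1}}{q+q^{-1}}.$$
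Here $\lambda_i$ is the content of the box added to the shifted diagram.
\end{enumerate}
\end{proposition}

The weights $\lambda\in\Z^N$ of positive depth are the strict partitions with exactly $N$ parts. For these, by \cite[Chapter III]{Mac},
\begin{equation}\label{eq:P}
P_\lambda=\det\big(\xi_i^{\lambda_j}\big)\prod_{i<j}\frac{\xi_i+\xi_j}{\xi_i-\xi_j}.
\end{equation}
Consequently, if $\chi=\sum_\nu\chi_\nu\xi^\nu$ is a symmetric Laurent polynomial and $\lambda$ is deep enough, then
\begin{equation}\label{eq:pieri}
\chi P_\lambda=\sum_\nu\chi_\nu P_{\lambda+\nu}.
\end{equation}

\begin{lemma}\label{lem:deep}
If $\lambda$ is deep enough, then
$$V\otimes L(\lambda)\cong\bigoplus_{i=1}^NL(\lambda+\varepsilon_i)^{\oplus2},\qquad V^*\otimes L(\lambda)\cong\bigoplus_{i=1}^NL(\lambda-\varepsilon_i)^{\oplus2}.$$
Hence, for each object $X$ and all sufficiently deep $\lambda$, the module $X\otimes L(\lambda)$ is a direct sum of modules $L(\mu)$ with $\sum_i|\mu_i-\lambda_i|\leq|X|$.
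\end{lemma}

\begin{proof}
The character of $V$ is $2\sum_i\xi_i$. So the first isomorphism follows from semisimplicity and \eqref{eq:pieri}. For $\mu=\lambda-\varepsilon_i$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom(V\otimes L(\mu),L(\lambda))\cong\Hom(L(\mu),V^*\otimes L(\lambda)).
\end{equation}
The left side has dimension $2\dim\End L(\lambda)=2\dim\End L(\mu)$. Thus $L(\mu)$ occurs twice in the socle of $V^*\otimes L(\lambda)$. By \eqref{eq:pieri}, these submodules account for the whole character. The last statement follows by induction on $|X|$.
\end{proof}

\subsection{The action of $\TrEv$}

An action of $\AQ$ on $U_q(\mathfrak{q}_N)$-supermodules is constructed in \cite{Sav}, using a braiding that is natural in one argument. We only need it on summands of mixed tensor powers, where it has the following description.

For an object $X$ of $\Qc$, let $\beta_X:\up\otimes X\to X\otimes\up$ be the braid in which the first strand passes under all the strands of $X$. By (D2), it is natural in $X$. Put
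$$o_X=\beta_X^{-1}(1_X\otimes c)\beta_X.$$
This is an odd supernatural endomorphism of the functor $\up\otimes-$ on $\Qc$. We have $o_X^2=-1$. Since $\beta_{\up\otimes X}=(1\otimes\beta_X)(T^{-1}\otimes1)$, we also have
$$o_{\up\otimes X}=(T\otimes1)(1\otimes o_X)(T^{-1}\otimes1).$$
So the relations \eqref{eq:open} hold. A circle with one open token, placed to the left of $X$, becomes a closed curve lying under $X$, with one closed token to the right of $X$. Pulling the rest of this curve to the right gives $1_X$ tensored with an odd element of $\End_{\Qc}(\one)$. This is zero by (D3).

Therefore $\AQ$ acts on $\Qc$. By Proposition \ref{prop:known}(1), the action passes to the direct summands of tensor products of $V$ and $V^*$, and it is natural for all module homomorphisms. We write $f_M$ for the action of a morphism $f$ at a module $M$. By construction, $x$ acts on $V\otimes V^{\otimes(m-1)}$ as $J_m$.

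Let $f\in\End_{\AQ}(X)$ be even. For sufficiently deep $\lambda$, define
$$\rho_N(f)_{\mu\lambda}=\frac{1}{\dim L(\mu)}\,\tr\big(f_{L(\lambda)}\text{ on the $L(\mu)$-isotypic part of }X\otimes L(\lambda)\big).$$
Here $\tr$ is the ordinary trace, and the entry is zero if $L(\mu)$ does not occur. By Lemma \ref{lem:deep}, this defines an element $\rho_N(f)\in\mathcal{D}_N$.

\begin{lemma}\label{lem:hom}
The map $\rho_N$ induces an algebra homomorphism $\TrEv\to\mathcal{D}_N$.
\end{lemma}

\begin{proof}
Homomorphisms of either parity preserve isotypic parts, and the ordinary trace is cyclic. So $\rho_N$ kills every $fg-gf$.

Let $f\in\End(X)$ and $g\in\End(Y)$ be even, and write $Y\otimes L(\lambda)=\bigoplus_jL_j$ with each $L_j$ simple. The diagonal entry of $g_{L(\lambda)}$ at $L_j$ is an even endomorphism of a simple module, hence a scalar $g_j$. The sum of the $g_j$ with $L_j\cong L(\mu)$ is $\rho_N(g)_{\mu\lambda}$.

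We have $(f\otimes g)_{L(\lambda)}=f_{Y\otimes L(\lambda)}\circ(1_X\otimes g_{L(\lambda)})$. By naturality, $f_{Y\otimes L(\lambda)}$ is the direct sum of the $f_{L_j}$, and $f_{L_j}$ is conjugate to $f_{L(\mu)}$ when $L_j\cong L(\mu)$. Taking the trace on the $L(\nu)$-isotypic part gives
$$\rho_N(f\otimes g)_{\nu\lambda}=\sum_\mu\rho_N(f)_{\nu\mu}\,\rho_N(g)_{\mu\lambda}.\qedhere$$
\end{proof}

Put $\rho=(\rho_N):\TrEv\to\prod_N\mathcal{D}_N$.

\subsection{Generators of the algebra $\TrEv$}

Let $C_r$ be the polynomial of degree $r$ with $C_r(v+v^{-1})=v^r+v^{-r}$, so that $C_0=2$. Put
$$y=\frac{q+q^{-1}}{2}\,(x+x^{-1})\in\End(\up),$$
and let $y^\vee\in\End(\dn)$ be its rotation. Thus $(y^\vee\otimes1)\eta=(1\otimes y)\eta$ for the cup $\eta:\one\to\dn\up$. For $r\geq0$, define
\begin{equation}\label{eq:t}
t_{r,1}=\tfrac12[C_r(y)],\qquad t_{r,-1}=\tfrac12[C_r(y^\vee)].
\end{equation}
These elements lie in $F_{1,r}$. Note that $t_{0,1}=[1_\up]$ and $t_{0,-1}=[1_\dn]$.

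\begin{lemma}\label{lem:strand}
We have $\rho(t_{r,\pm1})=\pi(u_{r,\pm1})$ for all $r\geq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known}(3), $y$ acts on the two copies of $L(\lambda+\varepsilon_i)$ in $V\otimes L(\lambda)$ by $q^{2\lambda_i+1}+q^{-2\lambda_i-1}$. Comparison with \eqref{eq:pi1} gives the statement for $t_{r,1}$.

Let $\mu=\lambda-\varepsilon_i$. The isomorphism \eqref{eq:adj} sends $\varphi$ to $(1\otimes\varphi)\eta_{L(\mu)}$. By naturality,
$$y^\vee_{L(\lambda)}\circ(1\otimes\varphi)\eta_{L(\mu)}=\big(1\otimes(\varphi\circ y_{L(\mu)})\big)\eta_{L(\mu)}.$$
So $y^\vee$ acts on the two copies of $L(\mu)$ in $V^*\otimes L(\lambda)$ by $q^{2\mu_i+1}+q^{-2\mu_i-1}$. Since $2\mu_i+1=2\lambda_i-1$, this agrees with \eqref{eq:pi1}.
\end{proof}

\begin{proposition}\label{prop:lift}
For every $(r,n)\in I$ there is an element $t_{r,n}\in F_{|n|,r}$ with $\rho(t_{r,n})=\pi(u_{r,n})$. If $n>0$, it is the class of an element of $\AHC_n$ with at most $r$ open tokens.
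\end{proposition}

\begin{proof}
For $n=\pm1$, use \eqref{eq:t} and Lemma \ref{lem:strand}. For $r\geq1$ and $n\geq1$, define recursively
$$t_{r,\pm(n+1)}=\pm\frac{[t_{r,\pm n},t_{0,\pm1}]}{2\{r\}}\in F_{n+1,r},\qquad t_{r,0}=-\frac{[t_{r,1},t_{0,-1}]}{2\{r\}}.$$
These have the required images by \eqref{eq:step}, and $t_{r,0}\in F_{0,r}$ by Lemma \ref{lem:updown}.

It remains to treat $(0,\pm n)$ for odd $n\geq3$. The $P_\nu$ with $\nu$ a strict partition of $n$ span the degree $n$ part of the algebra generated by the odd power sums \cite[III.8]{Mac}. So there are rational numbers $\alpha_\nu$, independent of $N$, such that
$$\sum_\nu\alpha_\nu2^{\lceil\ell(\nu)/2\rceil}P_\nu=2\sum_i\xi_i^n.$$
Put $t_{0,n}=\sum_\nu\alpha_\nu[e_\nu]\in F_{n,0}$. The entry $\rho_N(e_\nu)_{\mu\lambda}$ is the multiplicity of $L(\mu)$ in $e_\nu V^{\otimes n}\otimes L(\lambda)$. By Proposition \ref{prop:known}(2) and \eqref{eq:pieri}, the matrix $\rho_N(t_{0,n})$ is therefore given by \eqref{eq:pi2}.

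For $t_{0,-n}$, use the rotations of the $e_\nu$. Their images are the dual modules, whose characters are obtained by replacing each $\xi_i$ by $\xi_i^{-1}$.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:main}
There is a unique algebra isomorphism
$$\Phi:U(\s^-)\longrightarrow\TrEv$$
with $\Phi(u_{r,\pm1})=t_{r,\pm1}$ for all $r\geq0$. The ordered monomials in the $\sigma_{r,n}$, $(r,n)\in I$, form a basis of $\TrEv$, and $\rho$ is injective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lift}, the $d(a,b)$ ordered monomials in the $t_{r,n}$ of size at most $(a,b)$ lie in $F_{a,b}$. Their images under $\rho$ are the images under $\pi$ of the corresponding monomials in the $u_{r,n}$. These images are linearly independent, by the PBW theorem and Proposition \ref{prop:faithful}.

On the other hand, $\dim F_{a,b}\leq d(a,b)$ by Proposition \ref{prop:upper}. So these monomials form a basis of $F_{a,b}$, and $\rho$ is injective on $F_{a,b}$. The spanning set in Proposition \ref{prop:upper} is indexed by $d(a,b)$ sequences, so it is a basis too.

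Letting $a$ and $b$ grow, we see that $\rho$ is injective and has the same image as $\pi$. Hence $\Phi=\rho^{-1}\pi$ is an algebra isomorphism with $\Phi(u_{r,n})=t_{r,n}$. Uniqueness follows from Lemma \ref{lem:gens}.
\end{proof}

This proves Theorem \ref{thm:intro}. Finally, let $\Tr(\AHC_m)_{\overline0}$ be the even part of the quotient of $\AHC_m$ by the span of its ordinary commutators. Juxtaposition makes the sum of these spaces an algebra. Let $\s^-_{>}$ be the subalgebra of $\s^-$ spanned by the $u_{r,n}$ with $n>0$.

\begin{corollary}\label{cor:cocenter}\hfill
\begin{enumerate}
\item The space $\Tr(\AHC_m)_{\overline0}$ has a basis consisting of the ordered monomials $\sigma_{r_1,n_1}\cdots\sigma_{r_k,n_k}$ with $(r_i,n_i)\in I$, all $n_i>0$, and $\sum_in_i=m$.
\item There is an algebra isomorphism $\bigoplus_{m\geq0}\Tr(\AHC_m)_{\overline0}\cong U(\s^-_{>})$.
\item An even element of $\AHC_m$ that has trace zero on every finite-dimensional supermodule is a sum of commutators.
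\end{enumerate}
\end{corollary}

\begin{proof}
Rule (D4) holds in $\AHC_m$. By induction on the number of crossings, a word with at most $b$ open tokens is therefore a combination of products of a word in the tokens, with at most $b$ open ones, and an element of the finite Hecke algebra. These products span a finitely generated $\Oz$-module.

For such words, the proof of Lemma \ref{lem:modz} uses only the relations of $\AHC_m$ and commutators in $\AHC_m$. So the monomials in (1) span, by Nakayama's lemma. Their images in $\TrEv$ are linearly independent by Theorem \ref{thm:main}. This proves (1), and shows that $\bigoplus_m\Tr(\AHC_m)_{\overline0}$ embeds in $\TrEv$.

The part of $\Tr(\AHC_m)_{\overline0}$ with at most $b$ open tokens has as a basis the monomials in (1) with $\sum_ir_i\leq b$. By Proposition \ref{prop:lift}, its image contains the monomials in the $t_{r,n}$ with the same indices. These are independent and equal in number, so they span the image. This proves (2).

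For $f\in\AHC_m$, each entry of $\rho_N(f)$ is a multiple of the trace of $f$ on a finite-dimensional $\AHC_m$-supermodule. So (3) follows from the injectivity of $\rho$.
\end{proof}

\end{document}
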